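\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Rem}[thm]{Remark}
\newenvironment{rem}{\begin{Rem}\rm}{\hfill $\diamond$ \end{Rem}}
\newenvironment{prf}{\noindent{\bf Proof.}}{\hfill $\diamond$}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\h}{\mathfrak H}

\begin{document}

\begin{center}
{\LARGE \bf Plancherel Inversion by Rows and Columns}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the pointwise inversion theorem of Ali, F\"uhr and
Krasowska for groups with type-I regular representation. The theorem consists
of two trace formulae, which differ in the side on which the unbounded
Duflo--Moore operator acts. We show that they are the two ways of summing one
Hilbert--Schmidt scalar product, by rows and by columns. Each row and each
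column is read off from the definition of the Plancherel transform, so both
formulae come from a single computation with no auxiliary lemma.
\end{abstract}

\section{Introduction}

The inverse Plancherel transform is defined only as a Hilbert space operator,
whereas wavelet transforms and Wigner functions require its values at points
of the group. Ali, F\"uhr and Krasowska \cite[Theorem 3.4]{AFK} supplied two
formulae for these values, extending a unimodular result of Lipsman \cite{Li}.
Their proof convolves with an approximate identity. It needs a lemma on the
interplay of convolution with the Duflo--Moore operators, the density of
rank-one fields in a Banach space of trace class fields, and a strong
convergence argument in that space. The argument is then modified to obtain
the second formula.

The first formula reappears in F\"uhr's monograph \cite[Theorem 4.15]{Fu}, in
connection with the Fourier algebra; see also the account in
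\cite[Section 3]{MS}. Related Parseval and ${\rm L}^p$ inversion theorems are
due to Nasserddine \cite{Na1,Na2}, and Terp \cite{Te} treats the ${\rm L}^p$
Fourier transform without the type-I assumption. The shortest approach known
to us is by duality: one pairs with a test function and applies Fubini's
theorem. This idea is classical, and we borrow it. As we recall it, the proof
in \cite{Fu} is of this kind, although we have not been able to check its
text. Wirth \cite[Section 2.2]{Wi} combines the same idea with an approximate
identity in the unimodular case.

The simplification offered here concerns the Duflo--Moore operator $C$. The
arguments in \cite{AFK} manipulate the unbounded product $U(f)C^{-1}$: they
compute its adjoint and, for the second formula, move $C^{-1}$ across $U(f)$
or pass through the involution of ${\rm L}^2(G)$. We only apply this product
to vectors in its domain. Summing by rows then gives the first formula, and
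summing by columns gives the second. For the first formula alone, this is a
pared-down duality argument and the gain over that method is small. The gain
for the full theorem is that the second formula needs neither a separate proof
nor a reduction to the first.

Section \ref{sec:pl} fixes the notation and states the part of the Plancherel
theorem that defines the objects involved. Section \ref{sec:inv} contains the
inversion theorem and its proof.

\section{Plancherel Transform}\label{sec:pl}

Throughout, $G$ is a second countable locally compact group with type-I
regular representation, left Haar measure $dx$ and modular function
$\Delta_G$. Scalar products are antilinear in the first variable. We write
$[T]$ for the bounded extension of a densely defined operator $T$, when it
exists, and $\|\cdot\|_1$ for the trace norm. The Hilbert--Schmidt operators
on $\h$ form the Hilbert space ${\mathcal B}_2(\h)$, with
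\[
 \langle F|A\rangle_2=\tr(F^*A)=\tr(AF^*).
\]
For a unitary representation $U$ and $f\in{\rm L}^1(G)$, the operator
$U(f)=\int_G f(x)U(x)\,dx$ is a weak integral.

The following result is \cite[Theorem 5]{DM}, in the normalization of
\cite{AFK}.

\begin{thm}\label{thm:pl}
There are a $\sigma$-finite measure $\nu_G$ on the unitary dual
$\widehat G$, a measurable field of representations $U_\sigma\in\sigma$ on
separable Hilbert spaces $\h_\sigma$, and a measurable field of positive
self-adjoint operators $C_\sigma$ with densely defined inverses, with the
following properties.
\begin{enumerate}
\item[(i)] For $f\in{\rm L}^1(G)\cap{\rm L}^2(G)$, the operator
$\widehat f(\sigma)=[U_\sigma(f)C_\sigma^{-1}]$ exists and is
Hilbert--Schmidt for almost all $\sigma$. The map $f\mapsto\widehat f$
extends to a unitary operator
\[
 {\mathcal P}:{\rm L}^2(G)\longrightarrow{\mathcal B}_2^\oplus
 :=\int_{\widehat G}^\oplus{\mathcal B}_2(\h_\sigma)\,d\nu_G(\sigma).
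\]
\item[(ii)] For almost all $\sigma$ and all $x\in G$,
\begin{equation}\label{eq:cov}
 U_\sigma(x)C_\sigma U_\sigma(x)^*=\Delta_G(x)^{1/2}C_\sigma .
\end{equation}
\end{enumerate}
\end{thm}

We do not use the inversion formula for Bruhat functions that usually
accompanies this theorem.

Let ${\mathcal B}_1^\oplus$ denote the set of measurable fields $B$ of trace
class operators with
$\int_{\widehat G}\|B(\sigma)\|_1\,d\nu_G(\sigma)<\infty$. For such a field,
$\tr(U_\sigma(x)^*B(\sigma))$ is jointly measurable in $(x,\sigma)$. Indeed,
in a measurable field of orthonormal bases it is a sum of terms that are
continuous in $x$ and measurable in $\sigma$. We also recall the standard
bound
\begin{equation}\label{eq:diag}
 \sum_j|\langle e_j|Ke_j\rangle|\le\|K\|_1 ,
\end{equation}
valid for every trace class operator $K$ and every orthonormal basis $(e_j)$.

\section{The inversion formulae as row and column sums}\label{sec:inv}

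We can now state the theorem of \cite{AFK}. Each part is proved under its own
hypothesis only.

\begin{thm}\label{thm:inv}
Let $A\in{\mathcal B}_2^\oplus$ and $a={\mathcal P}^{-1}A$.
\begin{enumerate}
\item[(i)] If $B(\sigma)=[A(\sigma)C_\sigma^{-1}]$ exists almost everywhere
and $B\in{\mathcal B}_1^\oplus$, then for almost every $x\in G$,
\begin{equation}\label{eq:inv1}
 a(x)=\int_{\widehat G}
 \tr\big(U_\sigma(x)^*[A(\sigma)C_\sigma^{-1}]\big)\,d\nu_G(\sigma).
\end{equation}
\item[(ii)] If $B(\sigma)=[C_\sigma^{-1}A(\sigma)]$ exists almost everywhere
and $B\in{\mathcal B}_1^\oplus$, then for almost every $x\in G$,
\begin{equation}\label{eq:inv2}
 a(x)=\int_{\widehat G}
 \tr\big([C_\sigma^{-1}U_\sigma(x)^*A(\sigma)]\big)\,d\nu_G(\sigma).
\end{equation}
\end{enumerate}
In either case the integral converges absolutely for every $x$.
\end{thm}

\begin{prf}
We suppress $\sigma$ when it is fixed. Put
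\[
 K_\sigma(x)=BU(x)^*\quad\text{in case (i)},\qquad
 K_\sigma(x)=C^{-1}U(x)^*A\quad\text{in case (ii)}.
\]
In case (ii), $C^{-1}A$ is closed and is bounded on a dense domain. It is
therefore everywhere defined, and (\ref{eq:cov}) gives
$K_\sigma(x)=\Delta_G(x)^{-1/2}U(x)^*B$. So in both cases
$\tr K_\sigma(x)$ is the asserted integrand, it is jointly measurable, and
\begin{equation}\label{eq:bound}
 \|K_\sigma(x)\|_1\le\big(1+\Delta_G(x)^{-1/2}\big)\|B(\sigma)\|_1 .
\end{equation}
This proves the absolute convergence.

Let $E\subset G$ be compact, with indicator function $1_E$. Fix $\sigma$
outside a null set and write $F=\widehat{1_E}(\sigma)$. The definition of $F$
says that
\begin{equation}\label{eq:def}
 \langle F\psi|\phi\rangle=\int_E\langle U(x)C^{-1}\psi|\phi\rangle\,dx
 \qquad(\psi\in\dom C^{-1},\ \phi\in\h_\sigma).
\end{equation}
By the Gram--Schmidt process, $\h_\sigma$ has an orthonormal basis $(e_j)$
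contained in the dense subspace $\dom C^{-1}$.

In case (i) we use rows. Since $A$ is bounded and $C^{-1}$ is self-adjoint,
$B^*=(AC^{-1})^*=C^{-1}A^*$. In particular $A^*e_j\in\dom C^{-1}$, and
(\ref{eq:def}) gives
\[
 \langle FA^*e_j|e_j\rangle=\int_E\langle U(x)B^*e_j|e_j\rangle\,dx
 =\int_E\langle e_j|K_\sigma(x)e_j\rangle\,dx .
\]
In case (ii) we use columns. Here (\ref{eq:def}) gives
\[
 \langle Fe_j|Ae_j\rangle=\int_E\langle U(x)C^{-1}e_j|Ae_j\rangle\,dx
 =\int_E\langle e_j|K_\sigma(x)e_j\rangle\,dx .
\]
Summed over $j$, the left-hand sides are $\tr(AF^*)$ and $\tr(F^*A)$
respectively, and both equal $\langle F|A\rangle_2$. On the right,
(\ref{eq:diag}) and (\ref{eq:bound}) allow us to sum under the integral.
Thus, in both cases,
\[
 \langle\widehat{1_E}(\sigma)|A(\sigma)\rangle_2=\int_E\tr K_\sigma(x)\,dx .
\]

Now integrate over $\widehat G$. The unitarity of $\mathcal P$ and Fubini's
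theorem, which applies by (\ref{eq:bound}), yield
\[
 \int_E a(x)\,dx=\langle\widehat{1_E}|A\rangle_{{\mathcal B}_2^\oplus}
 =\int_E\int_{\widehat G}\tr K_\sigma(x)\,d\nu_G(\sigma)\,dx .
\]
Two locally integrable functions with the same integral over every compact
set agree almost everywhere. This proves (\ref{eq:inv1}) and (\ref{eq:inv2}).
\end{prf}

\begin{rem}
Neither hypothesis implies the other. For the $ax+b$ group, $\nu_G$ is carried
by two points, at each of which $C_\sigma^{-1}$ is unbounded. Let $A$ be a
nonzero rank-one operator $|\phi\rangle\langle\psi|$ at one of these points
and zero elsewhere. Then the hypothesis of (i) holds exactly when
$\psi\in\dom C_\sigma^{-1}$, and that of (ii) exactly when
$\phi\in\dom C_\sigma^{-1}$.
\end{rem}

\begin{rem}
The two computations correspond to the expansions
\[
 A=\sum_j|e_j\rangle\langle A^*e_j|
 \qquad\text{and}\qquad
 A=\sum_j|Ae_j\rangle\langle e_j| .
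\]
By (\ref{eq:def}), a term $|\phi\rangle\langle\psi|$ with
$\psi\in\dom C^{-1}$ contributes $\langle U(x)C^{-1}\psi|\phi\rangle$, the
wavelet transform of $\phi$ with window $C^{-1}\psi$. In
\cite[Corollary 3.6]{AFK}, the description of wavelet transforms as inverse
Plancherel transforms is deduced from the inversion theorem. The proof above
runs the other way and obtains the theorem by adding up wavelet transforms.
\end{rem}

\section{Conclusion}

Both inversion formulae follow from the definition of the Plancherel
transform, its unitarity, and the identity $\tr(AF^*)=\tr(F^*A)$. The proof
uses no convolution, no approximation argument, and no property of the Fourier
algebra or of ${\mathcal B}_1^\oplus$ as a Banach space. The covariance
relation (\ref{eq:cov}) serves only to show that the integrand of the second
formula is defined, measurable and integrable.

\end{document}
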